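# Node-private block model estimation in polynomial time and without a privacy term

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Ding, d'Orsi, Hua, Liu and Steurer gave an $\varepsilon$-node-private algorithm for estimating a balanced $k$-block model with $n$ vertices and average degree $d$. It runs in time $n^{\mathrm{poly}(k)}$ and, for bounded connectivities, has squared error $O(k/d+k^2\log n/(n\varepsilon))$. We improve both the time and the error.

When $k/\varepsilon\le n^{c}$, for an absolute constant $c>0$, we achieve error $O(k/d)$ in time $n^{O(1)}$, with an exponent independent of $k$. The method also gives a polynomial-time algorithm for general graphons. In time $n^{\mathrm{poly}(k)}$, we achieve error $O(k/d)$ as soon as $n\varepsilon\gtrsim k^{2+a}\log n$, for any fixed $a>0$. The condition $n\varepsilon\gtrsim k^2$ is known to be necessary.

## 1. Introduction

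### 1.1 Setting

Two graphs on $[n]$ are *neighbours* if they differ only in the edges at one vertex. An algorithm is *$\varepsilon$-node-private* if passing to a neighbour changes the probability of every output event by a factor of at most $e^\varepsilon$. This must hold for all graphs.

Let $k\ge2$ and $2\le d\le n$. We use the two models of [1].

- **Block model.** The matrix $B\in[0,R]^{k\times k}$ is symmetric and its entries average to $1$. A hidden map $z_0:[n]\to[k]$ has all classes of size $n/k$. Each edge $ij$ appears independently with probability $\frac dnB_{z_0(i)z_0(j)}$. We may assume $R\le k^2$.
- **Graphon model.** The function $W:[0,1]^2\to[0,R]$ is symmetric with integral $1$. Given independent uniform points $x_1,\dots,x_n$, each edge $ij$ appears independently with probability $\frac dnW(x_i,x_j)$.

Algorithms know $n,k,R,\varepsilon$, but not $d$. We identify a matrix with its step function on equal intervals. Error is measured by
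$$\delta_2(W,W')=\inf_{\phi,\psi}\|W(\phi(\cdot),\phi(\cdot))-W'(\psi(\cdot),\psi(\cdot))\|_2,$$
where $\phi,\psi$ are measure preserving. Let $\mathrm{err}_k(W)$ be the $L^2$ distance from $W$ to the nearest $k\times k$ matrix. The symbols $\lesssim$ and $O(\cdot)$ hide absolute constants.

### 1.2 Previous results

Borgs, Chayes and Smith [2] gave the first node-private estimator, and Borgs, Chayes, Smith and Zadik [3] improved its error. Both take time exponential in $n$. The best efficient result is due to Chen et al. [1, Theorems 1.2 and 1.3]. Assuming $n\varepsilon^2\ge\operatorname{polylog}n$ and $n\varepsilon\ge R^2\operatorname{polylog}n$, they obtain, in time $n^{\mathrm{poly}(k)}$,
$$\delta_2^2(\hat B,B)\lesssim \frac{Rk}{d}+\frac{R^2k^2\log n}{n\varepsilon}.\tag{1}$$
For graphons, their expected error is (1) plus $R^2\sqrt{k/n}+\mathrm{err}_k(W)^2$.

The privacy term in (1) also appears in the exponential-time bound of [3]. For $R=4$, achieving $\delta_2\le1/20$ requires $n\varepsilon\gtrsim k^2$ [1, Theorem 1.4]. Low-degree lower bounds [4] suggest that $k/d$ is essentially optimal for efficient algorithms when $k\le\sqrt n$, even without privacy. Recent work on node-private block models [5, 6, 7] treats a different task, recovering the vertex labels, for which $\varepsilon$ must grow.

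### 1.3 New results

In each theorem, $C$ is a sufficiently large absolute constant.

**Theorem 1 (polynomial time).** Let $\varepsilon\le1$ and $n\varepsilon^2\ge(k\log n)^C$. There is an $\varepsilon$-node-private algorithm with worst-case running time $n^{O(1)}$ that outputs a graphon $\hat W$ with at most $k$ steps. In the block model, with probability $1-O(1/n)$,
$$\delta_2^2(\hat W,B)\lesssim\frac{Rk}{d}+\frac{(k\log n)^C}{\varepsilon^2}\min\Big\{\frac1n,\frac{n^{2/3}}{d^2}\Big\}.$$
The steps of $\hat W$ may have unequal lengths. A $k\times k$ matrix with the same guarantee can be found in additional time $4^kn^{O(1)}$.

The minimum is at most $n^{-1/6}/d$. So for an absolute $c>0$, **the error is $O(Rk/d)$ for every $d$ whenever $k/\varepsilon\le n^c$.**

**Theorem 2 (graphons).** For $\varepsilon\le1$, there is an $\varepsilon$-node-private algorithm with running time $n^{O(1)}$ whose output in the graphon model satisfies
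$$\mathbb E\,\delta_2^2(\hat W,W)\lesssim\frac{Rk}d+R^2\sqrt{\frac kn}+\mathrm{err}_k(W)^2+\frac{R^2(k\log n)^C}{n\varepsilon^2}.$$

When $k/\varepsilon\le n^c$, the last term is dominated by the second.

**Theorem 3 (nearly optimal threshold).** Let $\varepsilon>0$, let $L\ge1$ be an integer, and put $\gamma=CLk^2\log n/(n\varepsilon)$. There is an $\varepsilon$-node-private algorithm with running time $n^{O(k^4)}$ that outputs $\hat B\in[0,R]^{k\times k}$. In the block model, with probability $1-O(1/n)$,
$$\delta_2^2(\hat B,B)\lesssim L^2\,\frac{Rk}d+R^2\,\frac{\lfloor k\gamma^L\rfloor}{k}+\frac{R^3\log^2n}{(n\varepsilon)^2}.$$
The last term is absent if $d$ is public. It can also be dropped at the cost of multiplying the other two by $R$.

Taking $L=1$ recovers (1). For bounded $R$, larger $L$ gives:

- error $O_a(k/d)$ when $n\varepsilon\ge C_ak^{2+a}\log n$, for any fixed $a>0$;
- error $O(k\log^2k/d)$ when $n\varepsilon\ge C'k^2\log k\log n$.

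Thus the lower bound of [1] marks a threshold. Slightly above it, the privacy term in (1) disappears.

The exponent $C$ in Theorems 1 and 2 is large and not optimized. We do not obtain polynomial time and the threshold of Theorem 3 simultaneously.

### 1.4 Methods and credit

Comparing two block matrices in $\delta_2$ resembles graph isomorphism, which is the source of the exponential dependence on $k$ in [1]. For Theorems 1 and 2 we never make such a comparison. We encode the graph as a point cloud in $\mathbb R^{8k}$ that is stable up to rotation and determines the graphon in a Lipschitz way. A secret random rotation removes the ambiguity, and what remains is a private clustering problem.

For Theorem 3, we show that an exponential mechanism gets all but a $\gamma$ fraction of the rows of $B$ right. Repairing those rows is a smaller selection problem, so the process can be iterated.

We use several known ideas:

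- degree-bounded extensions [2, 8];
- stability of strongly convex programs, used for edge privacy in [9];
- nuclear-norm denoising [10] and the Schrieffer–Wolff rotation [11];
- hashing [13] and local search [14] for private clustering;
- sum-of-squares scores that count corruptions [15], with a spectral argument related to that of [1];
- Pikhurko's rounding of fractional overlays [16].

As usual, we treat arithmetic and sampling from standard distributions as exact.

## 2. Preliminaries

We write $\|X\|$, $\|X\|_F$, $\|X\|_*$ and $|X|_1$ for the spectral, Frobenius, nuclear and entrywise $\ell_1$ norms. The all-ones matrix is $J$, and $X_+$ is the positive semidefinite part of a symmetric $X$.

If symmetric $X,X'$ have eigenpairs $(\lambda_i,u_i)$ and $(\lambda'_j,u'_j)$, then
$$u_i^\top(f(X)-f(X'))u'_j=(f(\lambda_i)-f(\lambda'_j))\,u_i^\top u'_j.$$
Hence, for a $1$-Lipschitz function $f$,
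$$\|f(X)-f(X')\|_F\le\|X-X'\|_F.\tag{2}$$
If $f$ is also nondecreasing, then
$$\|f(X)-f(X')\|_F^2\le\langle f(X)-f(X'),X-X'\rangle.\tag{3}$$

Given $N$ candidates and a cost of sensitivity $\Delta$, the *exponential mechanism* [17] is $\varepsilon$-private. With probability $1-\beta$ it returns a candidate whose cost is within $(2\Delta/\varepsilon)\log(N/\beta)$ of the minimum. Privacy parameters add under adaptive composition.

**Reductions.** Each algorithm ends by clipping its output to $[0,R]$ and scaling it down, if needed, to squared $L^2$ norm at most $R$. These are projections onto convex sets that contain every relabelling of the truth. So they do not increase the error, and they ensure $\delta_2^2\le4R$.

We may therefore assume, for a large constant $C_1$, that
$$d\ge C_1k,\qquad n\varepsilon\ge C_1R\log n.$$
We may also assume that $n$ exceeds any fixed power of $k\log n$ in Theorems 1 and 2, and that $\gamma<1$ in Theorem 3. In all remaining cases the claimed bounds are $\gtrsim R$.

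Let $A$ be the adjacency matrix and $P$ its expectation given the hidden labels. Let $H$ be the set of vertices of degree above $20Rd$. Obtain $\bar A$ by deleting all edges that meet $H$.

**Lemma 4.** With probability $1-O(1/n)$,
$$|H|\le ne^{-Rd},\qquad |A-\bar A|_1\le40Rd\,ne^{-Rd},\qquad\|\bar A-P\|\lesssim\sqrt{Rd}.$$

*Proof.* Put $h=\lceil ne^{-Rd}\rceil$, so that $Rdh\ge\log n$. By Chernoff's bound, a fixed $h$-set meets at least $10Rdh$ edges with probability at most $e^{-13Rdh}$. There are at most $(en/h)^h\le e^{2Rdh}$ such sets. So with probability $1-O(1/n)$ none meets that many edges, and then $|H|<h$. If $H\neq\emptyset$, then $h\le2ne^{-Rd}$, which gives the second bound.

For the third we use [18, Theorem 2.1]. With $d_*=n\max P_{ij}$, it states that the following holds with probability at least $1-1/n$. If the weights of edges meeting any set of at most $10n/d_*$ vertices are reduced, and the resulting matrix has maximum degree $d'$, then that matrix is within $O(\sqrt{d_*}+\sqrt{d'})$ of $P$ in spectral norm. Apply this to $H$. ∎

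For a symmetric matrix $X$ with entries in $[0,w]$, define
$$\Lambda_t(X)=\max\{\langle V,X\rangle: V=V^\top,\ 0\le V\le A\text{ entrywise},\ \text{all row sums of }V\text{ are at most }t\}.$$
This is a linear program, and its value is convex in $X$. Zeroing one row and column of $V$ shows that its node sensitivity is at most $2tw$.

**Lemma 5.** An $\varepsilon/2$-node-private polynomial-time algorithm outputs $D\in[1,4Rn]$ and $\hat d$ such that, with probability $1-O(1/n)$,
$$Rd\le D\le11Rd,\qquad |\hat d/d-1|\lesssim d^{-1/2}+\frac{R\log n}{n\varepsilon}.$$
In the graphon model the last bound has the additional term $\sqrt{R\log n/n}$.

*Proof.* By Chebyshev's inequality, $|A|_1/(nd)=1+O(d^{-1/2})$ with probability $1-O(1/n)$. For graphons, Bernstein's inequality for U-statistics contributes the additional term. For $t\ge20Rd$ we have $|\bar A|_1\le\Lambda_t(J)\le|A|_1$. So by Lemma 4 the same estimate holds for $\Lambda_t(J)/(nd)$.

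The function $\varphi(D)=R\Lambda_{20D}(J)/(nD)$ is nonincreasing, as one sees by rescaling $V$. It has sensitivity $40R/n$, and it equals $(1\pm0.1)Rd/D$ for $D\ge Rd$.

Run the exponential mechanism over the powers of two in $[1,4Rn]$, with budget $\varepsilon/4$ and cost $\operatorname{dist}(\varphi(D),[0.2,0.6])$. Some candidate has cost zero, so the output has $\varphi(D)\in[0.1,0.7]$. This forces $Rd\le D\le11Rd$. Finally, let $n\hat d$ be $\Lambda_{20D}(J)$ plus Laplace noise of scale $160D/\varepsilon$. ∎

From now on $D$ is public. Accuracy claims are made on the events of Lemmas 4 and 5. Privacy and stability claims hold for all graphs and all $D$.

In the graphon model, let $B$ be the matrix of averages of $W$ on the $k\times k$ grid, and let $z_0(i)$ be the interval containing $x_i$. In both models let $Z_0$ be the $n\times k$ indicator matrix of $z_0$, and put
$$M=\tfrac dnZ_0BZ_0^\top,\qquad\tau=C_0\sqrt D.$$
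For a large constant $C_0$, Lemma 4 gives
$$\bar A=M+N+E,\qquad\|N\|\le\tau,\tag{4}$$
where $E$ is the off-diagonal part of $P-M$. In the block model $E=0$. For graphons, $\mathbb E\|E\|_F^2\le d^2\mathrm{err}_k(W)^2$.

We will compute an estimate $\hat Q$ of $\frac dnW$, where $W=B$ in the block model, and output $n\hat Q/\hat d$. Since $\|W\|_2^2\le R$,
$$\delta_2^2(n\hat Q/\hat d,W)\lesssim\frac{n^2}{d^2}\,\delta_2^2(\hat Q,\tfrac dnW)+\frac Rd+\frac{R^3\log^2n}{(n\varepsilon)^2},\tag{5}$$
with an additional $R^2\log n/n$ for graphons. Under our assumptions, all terms after the first fit within the bounds of Theorems 1–3.

## 3. A stable Euclidean encoding

Let $\omega_\lambda$ be the $2$-Wasserstein distance for the metric $\min(\|x-y\|,\lambda)$, and write $\omega=\omega_\infty$.

We give two constructions. The *dense* one is used only in Theorem 1, when $D>n^{5/6}$. The *sparse* one is used otherwise.

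**Proposition 6.** There are polynomial-time maps from graphs to random tuples $y_1,\dots,y_n\in\mathbb R^{8k}$ of norm at most $n^4$, and from finitely supported probability measures $\nu$ on $\mathbb R^{8k}$ to step kernels $K_\nu$ with one step per atom, with the following properties.

1. **Stability.** If two graphs differ at vertex $v$, their tuples can be coupled so that always $\frac1n\sum_{i\ne v}\|y_i-y_i'\|^2\le\Delta_0^2$. In the dense construction, $\Delta_0=O(kn^{1/3})$. In the sparse one, $\Delta_0=O(kD/\sqrt n)$ and the sum may include $v$.
2. **Accuracy.** There are $c_1,\dots,c_k$ of norm at most $n^4$ with
$$\frac1n\sum_i\|y_i-c_{z_0(i)}\|^2\lesssim kD+\|E\|_F^2.$$
The empirical measure $\nu_0$ of the points $c_{z_0(i)}$ satisfies $\delta_2(K_{\nu_0},M)=0$.
3. **Decoding.** For all $\nu,\nu'$, we have $\delta_2(K_\nu,K_{\nu'})\lesssim\omega(\nu,\nu')/n$.

The rest of this section proves the proposition.

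### 3.1 Denoising

**Lemma 7.** Let $\mathcal K$ be a compact convex set of symmetric matrices containing a matrix $M'$ of rank at most $k$. Let $\|N\|\le\tau$. Suppose a convex function $\phi$ satisfies
$$\phi(X)-\phi(M')\ge-\langle M'+N+E',X-M'\rangle-\xi\qquad(X\in\mathcal K).$$
Then the minimizer $X$ of $\phi(X)+\frac12\|X\|_F^2+\tau\|X\|_*$ on $\mathcal K$ satisfies
$$\|X-M'\|_F^2\lesssim k\tau^2+\|E'\|_F^2+\xi.$$

*Proof.* Put $U=X-M'$. Comparing the objective at $X$ and at $M'$ gives
$$\tfrac12\|U\|_F^2\le\tau(\|U\|_*+\|M'\|_*-\|X\|_*)+\|E'\|_F\|U\|_F+\xi.$$
Let $U_2$ be the compression of $U$ to $\ker M'$, and let $U_1=U-U_2$. Then $U_1$ has rank at most $2k$ and $\|U_1\|_F\le\|U\|_F$. Also $\|X\|_*\ge\|M'\|_*+\|U_2\|_*-\|U_1\|_*$. So the bracket is at most $2\|U_1\|_*\le2\sqrt{2k}\|U\|_F$. Solving the quadratic inequality proves the lemma. ∎

Each construction produces matrices $X_1,X_2$. For the analysis we split $M=M_1+M_2$, where the symmetric matrices $M_j$ have range inside that of $M$, and we show
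$$\|X_1-M_1\|_F^2+\|X_2-M_2\|_F^2\lesssim kD+\|E\|_F^2.\tag{6}$$

**Sparse construction.** Put $p=D/n$, $M_1=M$ and $X_2=M_2=0$. Let $X_1$ be the minimizer in Lemma 7 over matrices with entries in $[0,p]$, for
$$\phi(X)=\Lambda_{20D}(pJ-X).$$
We have $\phi(X)\ge\langle\bar A,pJ-X\rangle$ and $\phi(M)\le\langle A,pJ-M\rangle$. By (4), the lemma applies with $\xi=p|A-\bar A|_1\le40D$. This proves (6).

For neighbouring graphs, the two objectives are $1$-strongly convex and differ pointwise by at most $40Dp$. Adding their two strong-convexity inequalities gives
$$\|X_1-X_1'\|_F^2\le80D^2/n.\tag{7}$$

**Dense construction.** Put $\theta=n^{2/3}$ and $g(x)=\operatorname{sign}(x)\max(|x|-\theta,0)$. Let
$$X_2=g(A),\qquad M_2=g(M),\qquad M_1=M-g(M).$$
Let $X_1$ be the minimizer in Lemma 7 over $|X_{ij}|\le k\theta/n$, for $\phi(X)=-\langle A-g(A),X\rangle$.

Here $H=\emptyset$ and $\|A-M\|\le\tau\le\theta$, so $g(A)$ has rank at most $k$. By (3), $\|X_2-M_2\|_F\le\sqrt{2k}\,\tau$.

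The matrix $M_1$ is constant on blocks of side $n/k$ and has spectral norm at most $\theta$. Hence its entries are at most $k\theta/n$ in absolute value. Since $A-g(A)=M_1+N-(X_2-M_2)$, Lemma 7 gives (6).

### 3.2 Stability of the dense construction

Let $A^\circ$ be $A$ with vertex $v$ isolated. Write $O_F(x)$ for a matrix of Frobenius norm $O(x)$.

**Lemma 8.** There is an orthogonal matrix $\Omega$ with
$$g(A)=\Omega\, g(A^\circ)\,\Omega^\top+O_F(n/\theta).$$
Moreover, if $F=h(A^\circ)$ for a function with $|h(x)|\le|x|$, then $\Omega F=F+e_vf^\top+O_F(n/\theta)$ for a vector $f$ with $\|f\|\le\sqrt n$. Finally, $\|\Omega-I\|\le2\sqrt n/\theta$.

*Proof.* Put $a=Ae_v$ and $S(x)=xe_v^\top+e_vx^\top$. Then $A=A^\circ+S(a)$ and $\|a\|\le\sqrt n$.

Let $\Pi$ be the spectral projection of $A^\circ$ onto eigenvalues of absolute value above $\theta/2$. Note that $\Pi e_v=0$. Choose $b$ in the range of $\Pi$ with $A^\circ b=\Pi a$, and set
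$$\Xi=e_vb^\top-be_v^\top,\qquad \Omega=e^\Xi.$$
Then $\|\Omega-I\|\le\|\Xi\|=\|b\|\le2\sqrt n/\theta$, and $\Xi A^\circ-A^\circ\Xi=S(\Pi a)$.

For $0\le t\le1$, conjugation by $e^{t\Xi}$ changes a matrix $V$ by at most $2\|\Xi\|\|V\|_F$ in Frobenius norm. Therefore
$$\Omega A^\circ\Omega^\top-A^\circ=\int_0^1e^{t\Xi}S(\Pi a)e^{-t\Xi}\,dt=S(\Pi a)+O_F(n/\theta).$$
With $\tilde A=A^\circ+S(a-\Pi a)$, it follows that $\Omega\tilde A\Omega^\top=A+O_F(n/\theta)$.

The matrix $\tilde A$ commutes with $\Pi$ and agrees with $A^\circ$ on its range. On the orthogonal complement it has norm at most $\theta/2+2\sqrt n\le\theta$. Hence $g(\tilde A)=g(A^\circ)$, and (2) proves the first claim.

For the second, put $f=Fb$. Then $\|f\|\le\|A^\circ b\|\le\sqrt n$. Since $Fe_v=0$, we have $\Xi F=e_vf^\top$. The higher terms in the series for $e^\Xi F$ sum to $O_F(\|\Xi\|\sqrt n)$. ∎

Taking $h=g$ gives $g(A)-g(A^\circ)=S(f)+O_F(n/\theta)$. So isolating $v$ changes $A-g(A)$ by
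$$V=S(a-f)+O_F(n/\theta),\qquad |S(a-f)|_1\le4n.$$
Strong convexity and the entrywise constraint now give
$$\|X_1-X_1^\circ\|_F^2\le\langle V,X_1-X_1^\circ\rangle\le8k\theta+O(n/\theta)\|X_1-X_1^\circ\|_F.$$
Thus
$$\|X_1-X_1^\circ\|_F^2\lesssim kn^{2/3}.\tag{8}$$

### 3.3 From matrices to points and back

Order eigenvalues decreasingly. Put $\vartheta(X)=\max(0,\lambda_{2k}(X))$ and $T(X)=(X-\vartheta(X)I)_+$. This matrix has rank at most $2k$, and $T$ commutes with orthogonal conjugation. For any symmetric $M'$ of rank at most $k$,
$$\|T(X)-T(X')\|_F\le3\sqrt k\,\|X-X'\|_F,\qquad\|T(X)-M'_+\|_F\le3\|X-M'\|_F.\tag{9}$$

For the first bound, suppose $\vartheta(X)\le\vartheta(X')$. Raising the threshold for $X$ to $\vartheta(X')$ changes at most $2k$ eigenvalues, each by at most $\|X-X'\|$. Then apply (2).

For the second, the Hoffman–Wielandt inequality gives $\sum_{i>k}\max(\lambda_i(X),0)^2\le\|X-M'\|_F^2$. Hence $\|T(X)-X_+\|_F^2\le2\|X-M'\|_F^2$, and (2) finishes the proof.

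We also need the following fact, where $Y,Y'$ have the same shape and so do $F,F'$:
$$YY^\top=FF^\top,\ \ Y'Y'^\top=F'F'^\top\quad\Longrightarrow\quad\min_{O\text{ orthogonal}}\|Y-Y'O\|_F\le\|F-F'\|_F.\tag{10}$$
Indeed, the squared minimum is $\|Y\|_F^2+\|Y'\|_F^2-2\|Y^\top Y'\|_*$. This depends only on the two Gram matrices, and $\|F^\top F'\|_*\ge\langle F,F'\rangle$.

**Encoding.** For each of the four matrices $F=T(\pm X_j)$, choose $Y\in\mathbb R^{n\times2k}$ with $YY^\top=nF^2$. Multiply it on the right by an independent, secret, Haar-random orthogonal matrix. Concatenate the four factors, and let $y_i$ be the $i$th row.

The bound $\|y_i\|\le n^4$ follows from the constraints on $X_1$ and from $\|X_2\|_F\le n$. It suffices to compute each factor, up to rotation, to Frobenius accuracy $1$. This takes polynomial time and changes only the constants in the proposition.

**Stability.** In the sparse case, (7), (9) and (10) give rotations that align the two graphs' factors within the claimed distance. In the dense case, (8) does the same for the two factors from $X_1$.

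For $F=T(\pm g(A))$ and $F^\circ=T(\pm g(A^\circ))$, Lemma 8 and (9) give
$$F\Omega=\Omega F^\circ+O_F(\sqrt k\,n/\theta)=F^\circ+e_vf^\top+O_F(\sqrt k\,n/\theta).$$
Delete row $v$ and apply (10). Both neighbouring graphs have the same $A^\circ$, so their factors can be aligned with each other.

In either case, invariance of Haar measure turns these alignments into the required coupling.

**Accuracy.** Factor the four matrices $n((\pm M_j)_+)^2$ in the same way. The columns of these factors lie in the range of $M$, so row $i$ of their concatenation depends only on $z_0(i)$. After aligning the factors by (10), call this row $c_{z_0(i)}$. The distance bound follows from (6) and (9), and the norm bound from $\|M\|_F\le n$.

**Decoding.** Choose a step function $[0,1]\to\mathbb R^{8k}$ with law $\nu$. Each of its four coordinate groups defines an operator $\mathsf Y:\mathbb R^{2k}\to L^2[0,1]$. Let $K_\nu$ be the kernel of
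$$\frac1n\sum\pm(\mathsf Y\mathsf Y^*)^{1/2},$$
with the signs used in the encoding. For $\nu_0$ this kernel is $\sum_j\big((M_j)_+-(-M_j)_+\big)=M$.

Applying (2) with $f(x)=|x|$ to $\begin{pmatrix}0&\mathsf Y\\\mathsf Y^*&0\end{pmatrix}$ gives the Araki–Yamagami inequality [12]:
$$\|(\mathsf Y\mathsf Y^*)^{1/2}-(\mathsf Y'\mathsf Y'^*)^{1/2}\|_{\rm HS}\le\sqrt2\,\|\mathsf Y-\mathsf Y'\|_{\rm HS}.$$
Realizing an optimal coupling of $\nu$ and $\nu'$ on $[0,1]$ proves part 3. This completes the proof of Proposition 6. ∎

## 4. Privately estimating the point cloud

Put $m=8k$. Call two tuples in $\mathbb R^m$ *$(\Delta,\lambda)$-close* if
$$\frac1n\sum_i\min(\|y_i-y_i'\|,\lambda)^2\le\Delta^2.$$

**Proposition 9.** Let $\varepsilon\le1$ and $1\le s\le\lambda\le\infty$. Suppose $\min(n,s\varepsilon/\Delta)\ge(k\log n)^{C_2}$, for a large constant $C_2$. There is a polynomial-time algorithm that takes $n$ points of norm at most $n^4$, is $\varepsilon$-private for $(\Delta,\lambda)$-close inputs, and outputs a probability measure $\hat\nu$ with the following guarantee.

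Fix $z_0:[n]\to[k]$ with all classes of size at least $n/(2k)$, and centres $c_b$ of norm at most $n^4$. Let $\eta^2=\frac1n\sum_i\|y_i-c_{z_0(i)}\|^2$, and let $\nu_0$ be the empirical measure of the $c_{z_0(i)}$. Then, with probability $1-O(1/n)$,
$$\omega_\lambda(\hat\nu,\nu_0)\lesssim\eta+s.$$

*Proof.* If $s\ge n^4$, output the point mass at $0$. Otherwise we find a list of candidate centres and then fit their weights.

**Step 1: reduction to changes of a single point.** Obtain $x_i$ from $y_i$ by adding independent Laplace noise of scale $s/(10\sqrt m\log n)$ to each coordinate. With probability $1-O(1/n)$, every point moves by at most $s$.

Put $\beta=10m\log n/s$ and $\pi_i=\min(1,\beta\|y_i-y_i'\|)$. The density of $x_i$ is at least $1-\pi_i$ times that of $x_i'$. So the law of $x_i$ is a mixture that gives weight $1-\pi_i$ to the law of $x_i'$.

Consider an algorithm that is $\varepsilon'$-private under arbitrary replacement of one $x_i$, where $\varepsilon'\le1$. Replacing $y_i'$ by $y_i$ multiplies the probability of any output event by at most
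$$1-\pi_i+\pi_ie^{\varepsilon'}\le e^{2\varepsilon'\pi_i}.$$
For close inputs $\sum_i\pi_i\le\beta n\Delta$, because $\beta\lambda\ge1$. So the choice $\varepsilon'=\min\{1,\varepsilon/(4\beta n\Delta)\}$ gives $\varepsilon/2$-privacy for close inputs. By hypothesis, $n\varepsilon'$ exceeds any fixed power of $k\log n$ once $C_2$ is large enough.

**Step 2: a list of centres.** Fix a radius $r=2^js\le n^5$, and put $q=\lceil\log_{1.5}(72k)\rceil$. A *random cell* is a set
$$\mathcal C=\{x:\ (\langle g_l,x\rangle/(20r)+u_l)\bmod1\in[0,\tfrac12)\text{ for all }l\le q\},$$
where the $g_l$ are standard Gaussian vectors and the $u_l$ are uniform on $[0,1]$, all independent.

Suppose at least $n/(4k)$ of the $x_i$ lie within $r$ of a point $c$ of norm at most $n^4$. We have $\Pr(c\in\mathcal C)=2^{-q}$. Given this event, a point $x$ passes the $q$ tests independently, each with probability
$$1-2\,\mathbb E\operatorname{dist}\big(\zeta\|x-c\|/(20r),\mathbb Z\big),\qquad\zeta\sim N(0,1).$$
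This is at least $0.9$ if $\|x-c\|\le r$. It tends to $1/2$ as $\|x-c\|/r$ grows, so it is at most $0.6$ if $\|x-c\|>C'r$, for an absolute constant $C'$.

Let $n_{\rm near}$ and $n_{\rm far}$ count the data points of these two kinds in $\mathcal C$. With $\alpha=0.9^q/(16k)$,
$$\mathbb E[n_{\rm near}-9n_{\rm far}\mid c\in\mathcal C]\ge n\big(0.9^q/(4k)-9\cdot0.6^q\big)\ge2\alpha n.$$
Since $n_{\rm near}\le n$, with probability at least $2^{-q}\alpha=k^{-O(1)}$ the cell is *good*: it contains at least $\alpha n$ points, and at least $90\%$ of them are within $C'r$ of $c$.

Draw $O(2^q\alpha^{-1}\log n)$ cells at each radius. The total number of cells is $\ell=(k\log n)^{O(1)}$. For each cell and each coordinate $j$, run the exponential mechanism with budget $\varepsilon'/(m\ell)$. Its candidates are the multiples $u$ of $h=s/\sqrt m$ in $[-n^6,n^6]$, and its cost is
$$\max\big(\#\{x_i\in\mathcal C:x_{ij}>u+h\},\ \#\{x_i\in\mathcal C:x_{ij}<u-h\}\big).$$
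This gives one point $\hat c$ per cell, and the list is $\varepsilon'$-private.

Consider a good cell with $n'$ points. In each coordinate, a candidate next to the median has cost at most $n'/2$. The mechanism's error is $O(m\ell\log n/\varepsilon')\le0.1\alpha n$, so the chosen cost is at most $0.6n'$. Hence at least $0.3n'$ of the cell's points within $C'r$ of $c$ satisfy $|x_{ij}-c_j|\ge|\hat c_j-c_j|-h$. Summing over coordinates gives
$$\sum_j\max(|\hat c_j-c_j|-h,0)^2\le(C'r)^2/0.3,$$
so $\|\hat c-c\|\lesssim r$.

Let $\eta_b^2$ be the mean of $\|y_i-c_b\|^2$ over class $b$. By Markov's inequality, at least $n/(4k)$ of the $x_i$ lie within $\sqrt2\eta_b+s$ of $c_b$. So with probability $1-O(1/n)$, the list contains points $\hat c_1,\dots,\hat c_k$ with
$$\eta_1^2:=\frac1n\sum_i\|y_i-\hat c_{z_0(i)}\|^2\lesssim\eta^2+s^2.$$

**Step 3: weights.** Let $\mu$ be the empirical measure of the $y_i$. For a measure $\nu$ on the list, put $\Phi(\nu)=\omega_\lambda(\mu,\nu)$. This is computed by a linear program, and it has sensitivity $\Delta$ by the triangle inequality.

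A *move* either does nothing or transfers an available mass $2^{-j}\ge n^{-18}$ from one list point to another. We claim that if $\Phi(\nu)\ge2\eta_1+s$, then some move reduces $\Phi^2$ by at least $3\Phi^2/(8\ell^2)$.

To see this, take an optimal transport plan from $\mu$ to $\nu$. Split its mass into at most $\ell^2$ groups, according to the current destination and the desired destination $\hat c_{z_0(i)}$. Redirecting all groups saves at least $\Phi^2-\eta_1^2\ge\frac34\Phi^2$. So one group saves at least $3\Phi^2/(4\ell^2)$. Its mass is at least $n^{-17}$, since all distances are at most $n^7$, $\Phi\ge1$ and $\ell\le n$. Redirect a uniform fraction of this group, at least one half, whose mass is a power of two. This proves the claim.

Start from a point mass on the list. Make $O(\ell^2\log n)$ moves, each chosen by the exponential mechanism with cost $\Phi$ and an equal share of the budget $\varepsilon/2$. With probability $1-O(1/n)$, every selection error is at most
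$$O(\ell^2\Delta\log^2n/\varepsilon)\le s/(16\ell^2).$$
While $\Phi\ge2\eta_1+s$, each step multiplies $\Phi$ by at most $1-1/(8\ell^2)$. Otherwise a step adds at most $s$. So the final measure has $\Phi\le2\eta_1+2s$. Since $\omega_\lambda(\mu,\nu_0)\le\eta$, the proposition follows. ∎

In the dense construction, the point $y_v$ can move arbitrarily, which forces us to take $\lambda$ finite. Exact balance of the blocks lets us remove the truncation afterwards.

**Lemma 10.** Let $\nu_0$ be uniform on $k$ unknown centres, with repetitions allowed. Put $\lambda=10k^2\sigma$. Given $\sigma$ and a finitely supported $\hat\nu$ with $\omega_\lambda(\hat\nu,\nu_0)\le\sigma$, one can compute in polynomial time a measure $\nu_1$ with $\omega(\nu_1,\nu_0)\le15\sigma$.

*Proof.* Put $r=4\sqrt k\,\sigma$. An optimal coupling moves mass at most $1/(16k)$ farther than $r$.

Call an atom of $\hat\nu$ *heavy* if the ball of radius $2r$ around it has mass at least $1/(2k)$. Every atom within $r$ of a centre is heavy, and every centre has such an atom. Every heavy atom is within $3r$ of a centre.

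Join two heavy atoms if their distance is at most $6r$. The heavy atoms within $3r$ of a given centre form a clique, and we attach the centre to the component containing that clique. There are at most $k$ components. Each has diameter at most $12kr$, including its centres, because a shortest path meets each clique at most twice.

Mass that moves by at most $r$ stays in one component. So each component $\mathcal D$ satisfies $|\hat\nu(\mathcal D)-\nu_0(\mathcal D)|\le1/(16k)$. Rounding $\hat\nu(\mathcal D)$ to the nearest multiple of $1/k$ therefore recovers $\nu_0(\mathcal D)$ exactly.

By linear programming, find the measure $\nu_1$ on the heavy atoms that has these component masses and minimizes $\omega_\lambda(\nu_1,\hat\nu)$. Moving each centre to its nearest atom gives a feasible measure within $\sigma$ of $\nu_0$. Hence $\omega_\lambda(\nu_1,\nu_0)\le3\sigma$.

An optimal coupling of $\nu_1$ and $\nu_0$ moves mass at most $9\sigma^2/\lambda^2$ farther than $\lambda$. Because the component masses agree, the coupling is a circulation in a directed multigraph on the components. Decompose it into simple cycles, and delete every cycle that contains a move longer than $\lambda$. The deleted mass is at most $9k\sigma^2/\lambda^2$. It is itself a circulation, so it can be rematched within components. Thus
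$$\omega(\nu_1,\nu_0)^2\le9\sigma^2+\frac{9k\sigma^2}{\lambda^2}(12kr)^2\le225\sigma^2.\qquad∎$$

## 5. Proofs of Theorems 1 and 2

Both algorithms run Lemma 5, encode the graph by Proposition 6, and apply Proposition 9 with budget $\varepsilon/2$. Put $\kappa=2(k\log n)^{C_2}/\varepsilon$.

**Theorem 1.** For a large constant $C_3$, choose
$$s=\sqrt{kD}+2\kappa\Delta_0,\qquad\sigma=C_3s,\qquad\lambda=10k^2\sigma,\qquad\Delta=\Delta_0+\lambda/\sqrt n.$$
The hypothesis on $n\varepsilon^2$ gives $\kappa\Delta\le s$, so Proposition 9 applies.

The encodings of neighbouring graphs can be coupled to be always $(\Delta,\lambda)$-close. Averaging the privacy inequality over this coupling shows that $\hat\nu$ is $\varepsilon/2$-node-private given $D$. All later steps are post-processing.

Since $E=0$, we have $\eta\lesssim s$, and so $\omega_\lambda(\hat\nu,\nu_0)\le\sigma$. Lemma 10 gives $\nu_1$ with $\omega(\nu_1,\nu_0)\lesssim s$. Apply a polynomial-time constant-factor approximation for weighted $k$-means [19] to $\nu_1$, and move each atom to its nearest centre. Since $\nu_0$ has at most $k$ atoms, the resulting measure $\nu_2$ also has $\omega(\nu_2,\nu_0)\lesssim s$.

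Take $\hat Q=K_{\nu_2}$. By Proposition 6, the first term of (5) is at most a constant times
$$\frac{s^2}{d^2}\lesssim\frac{Rk}{d}+\kappa^2k^2\min\Big\{\frac{R^2}n,\frac{n^{2/3}}{d^2}\Big\}.$$
As $R\le k^2$, this proves the error bound.

To output a $k\times k$ matrix, enumerate the at most $4^k$ measures on the atoms of $\nu_2$ whose masses are multiples of $1/k$. Decode the one closest to $\nu_2$ in $\omega$. Moving each true centre to its nearest atom shows that some such measure is within $O(s)$. ∎

**Theorem 2.** Use the sparse construction, with $\lambda=\infty$, $\Delta=\Delta_0$ and $s=1+\kappa\Delta_0$. Take $\hat Q=K_{\hat\nu}$. Privacy follows as above.

With probability $1-O(1/n)$, every class size $n_b$ is at least $n/(2k)$. On the success events,
$$\frac{n^2}{d^2}\delta_2^2(\hat Q,M)\lesssim\frac{kD+\|E\|_F^2+s^2}{d^2}\lesssim\frac{Rk}d+\frac{\|E\|_F^2}{d^2}+\frac{\kappa^2k^2R^2}n.$$
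Also $\|B-W\|_2=\mathrm{err}_k(W)$, and
$$\mathbb E\,\delta_2^2(\tfrac ndM,B)\le R^2\,\mathbb E\sum_b|n_b/n-1/k|\le R^2\sqrt{k/n}.$$
Take expectations and apply (5). The failure events contribute $O(R/n)$. ∎

## 6. Proof of Theorem 3

Let $\mathcal Q$ be the set of symmetric $k\times k$ matrices whose entries are multiples of $1/n$ in $[0,\min(1,D/n)]$. Round $\frac dnB$ down to $Q^*\in\mathcal Q$, and put $M^*=Z_0Q^*Z_0^\top$. By (4), $\|\bar A-M^*\|\le2\tau$.

The distance that ignores $j$ rows is
$$\operatorname{dist}_j(Q,Q')=\min_{I,\pi}\frac1k\Big(\sum_{a,a'\in I}(Q_{aa'}-Q'_{\pi a,\pi a'})^2\Big)^{1/2}.$$
The minimum is over sets $I\subseteq[k]$ with $|I|\ge k-j$ and injections $\pi:I\to[k]$. Composing injections gives
$$\operatorname{dist}_j(Q,Q'')\le\operatorname{dist}_0(Q,Q')+\operatorname{dist}_j(Q',Q'').$$

### 6.1 A score that counts discarded vertices

Consider partial labellings $z\in\{0,1,\dots,k\}^n$, where $0$ means "discarded". Let $Z$ be the $n\times k$ matrix of indicators $z_{ia}=\mathbf 1[z_i=a]$. Define
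$$w_i=\sum_az_{ia},\qquad\alpha_a=\frac kn\sum_iz_{ia},\qquad\mathcal R=\operatorname{diag}(w)A\operatorname{diag}(w)-ZQZ^\top.$$

A function of $z$ has *degree at most $r$* if it is a sum of functions that each depend on at most $r$ coordinates. Put $m=C_4k^4$, for a large integer $C_4$, and $r=6m$.

A *pseudo-expectation* is a linear functional $\tilde{\mathbb E}$ on functions of degree at most $2r$, with $\tilde{\mathbb E}1=1$ and $\tilde{\mathbb E}f^2\ge0$ whenever $\deg f\le r$. On any $r$ coordinates it defines a probability distribution, since indicators are squares.

Let $t_A(Q)$ be the minimum of $\tilde{\mathbb E}\sum_i(1-w_i)$ subject to:

- **(C1)** $\tilde{\mathbb E}[(1-\alpha_a)f^2]\ge0$ for all $a$ and all $f$ of degree at most $r-1$;
- **(C2)** $\tilde{\mathbb E}\|\mathcal Ru\|^2\le4\tau^2\,\tilde{\mathbb E}\|u\|^2$ for all vectors $u$ of functions of degree at most $1$.

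This is a semidefinite program of size $n^{O(k^4)}$. It is always feasible, by taking $z=0$. The true labelling with $H$ discarded shows that
$$t_A(Q^*)\le|H|.\tag{11}$$

**Lemma 11.** The score $t_A(Q)$ has node sensitivity at most $1$.

*Proof.* Suppose the graph changes at $v$. Compose a feasible pseudo-expectation with the substitution $z_v\mapsto0$. This does not increase degrees, and it raises the objective by at most $1$.

The substitution adds $\frac knz_{va}^2$ to $1-\alpha_a$, so (C1) is preserved. The new residual is $\Pi\mathcal R\Pi$, where $\Pi$ zeroes coordinate $v$. Applying the old constraint (C2) to the substituted vector $\Pi u$ proves the new one. ∎

*Numerical precision.* To give the feasible region an interior, relax (C1) and (C2) by $n^{-C'r}$ times the sum of squared monomial coefficients of the test function, for a large constant $C'$. The substitution only deletes monomials, so Lemma 11 still holds exactly. The labelling $z=0$, mixed with a tiny amount of the uniform distribution, is then strictly feasible. The estimates below change negligibly. The ellipsoid method computes the score to within $1$ in time $n^{O(k^4)}$, and the computed score has sensitivity at most $3$.

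### 6.2 A low score means few wrong rows

**Lemma 12.** Let $\sigma=C_5\sqrt{kD}/n$, for a large constant $C_5$. Every $Q\in\mathcal Q$ satisfies
$$\operatorname{dist}_j(Q,Q^*)\le\sigma\qquad\text{for }j=\Big\lfloor\frac{27k}n\big(t_A(Q)+|H|\big)+\frac14\Big\rfloor.$$

*Proof.* By Lemma 11, there is a pseudo-expectation feasible for $\bar A$ with objective value $t\le t_A(Q)+|H|$.

**Step 1: a weighted Frobenius bound.** Define
$$Z'=\operatorname{diag}(w)Z_0,\qquad\beta_b=\frac kn\sum_iZ'_{ib},\qquad U=ZQZ^\top-Z'Q^*Z'^\top.$$
Since $1-\beta_b=\frac kn\sum_{z_0(i)=b}(1-w_i)^2$, condition (C1) also holds for $\beta_b$.

We have $U=\operatorname{diag}(w)(\bar A-M^*)\operatorname{diag}(w)-\mathcal R$. So (C2) gives $\tilde{\mathbb E}\|Uu\|^2\le16\tau^2\tilde{\mathbb E}\|u\|^2$ for each column $u$ of $Z$ or $Z'$. Hence
$$\tilde{\mathbb E}\|UZ\|_F^2\le16\tau^2n,\qquad\tilde{\mathbb E}\|UZ'\|_F^2\le16\tau^2n.\tag{12}$$

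Put $\mathsf P=\frac knZZ^\top$ and $\mathsf D=\operatorname{diag}(Z\alpha)$. Define $\mathsf P'$ and $\mathsf D'$ in the same way from $Z'$ and $\beta$. For a vector $f$ of functions of degree at most $4$,
$$\tilde{\mathbb E}\|\mathsf Df\|^2\le\tilde{\mathbb E}\|f\|^2,\qquad\tilde{\mathbb E}\|\mathsf Pf\|^2\le\frac kn\tilde{\mathbb E}\|Z^\top f\|^2\le\tilde{\mathbb E}\|f\|^2.\tag{13}$$
To verify this, let $Z_a$ be column $a$ of $Z$. Then
$$\|\mathsf Df\|^2=\sum_{i,a}\alpha_a^2(z_{ia}f_i)^2,\qquad\|\mathsf Pf\|^2=\frac kn\sum_a\alpha_a(Z_a^\top f)^2.$$
Each $\alpha_a$ is a sum of squares, so (C1) removes the factors $\alpha_a$ one at a time. For the last inequality in (13), Lagrange's identity shows that $\alpha_a\sum_i(z_{ia}f_i)^2-\frac kn(Z_a^\top f)^2$ is a sum of squares. The same proof gives (13) for the primed matrices.

Now $(\mathsf D-\mathsf P)Z=0$ and $(\mathsf D'-\mathsf P')Z'=0$. Therefore $(\mathsf D-\mathsf P)U(\mathsf D'-\mathsf P')=0$, that is,
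$$\mathsf DU\mathsf D'=\mathsf PU\mathsf D'+\mathsf DU\mathsf P'-\mathsf PU\mathsf P'.$$
By (12) and (13), $\tilde{\mathbb E}\|\mathsf DU\mathsf D'\|_F^2\le144k\tau^2$.

The overlap matrix $S=\frac knZ^\top Z_0$ has row sums $\alpha$ and column sums $\beta$. In terms of $S$, the last bound says
$$\tilde{\mathbb E}\Psi(S)\le\frac{144k^3\tau^2}{n^2},\qquad\Psi(S)=\sum_{a,b,a',b'}\alpha_a^2\beta_{b'}^2S_{ab}S_{a'b'}(Q_{aa'}-Q^*_{bb'})^2.\tag{14}$$
As a polynomial in $S$, $\Psi$ is homogeneous of degree six and has nonnegative coefficients.

**Step 2: an actual overlap matrix.** Draw six independent samples, each of $m$ uniform vertices with replacement. Label the sampled vertices using the distribution that $\tilde{\mathbb E}$ defines on them. Let $S^{(l)}_{ab}$ be $k/m$ times the number of members of sample $l$ with label $a$ and true label $b$.

Expectations in this experiment can be computed by averaging over the samples with $z$ fixed and then applying $\tilde{\mathbb E}$. For fixed $z$, the six matrices are independent with mean $S$, and entry $ab$ has variance $(kS_{ab}-S_{ab}^2)/m$. So the sum of the variances has pseudo-expectation at most $k^2/m$. The same bound holds for the row sums and for the column sums. In particular,
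$$\mathbb E|S^{(1)}|_1=k-kt/n,\qquad\mathbb E|S^{(l)}-S^{(1)}|_1\lesssim k^2/\sqrt m.$$

Let $\hat\alpha_a$ be a row sum of $S^{(1)}$, and put $f=\max(\hat\alpha_a-1,0)$. For a fixed sample, apply (C1) to $\sqrt f$. This gives
$$\tilde{\mathbb E}f^2=\tilde{\mathbb E}f(\hat\alpha_a-1)\le\tilde{\mathbb E}f(\hat\alpha_a-\alpha_a).$$
By Cauchy–Schwarz, $\tilde{\mathbb E}f^2\le\tilde{\mathbb E}(\hat\alpha_a-\alpha_a)^2$. Columns are treated in the same way. So the expected total excess over $1$ of the row and column sums of $S^{(1)}$ is $O(k^2/\sqrt m)$.

Take the entrywise minimum of the six matrices. Then scale down every row, and afterwards every column, whose sum exceeds $1$. Call the result $S'$. It satisfies
$$\mathbb E(k-|S'|_1)\le kt/n+O(k^2/\sqrt m),\qquad\mathbb E\Psi(S')\le\tilde{\mathbb E}\Psi(S).\tag{15}$$
For the second bound, replace the $l$th factor of each monomial of $\Psi(S')$ by the corresponding entry of $S^{(l)}\ge S'$, and use independence for fixed $z$.

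Obtain $S''$ by zeroing the rows and columns of $S'$ whose sum is below $1/2$. Each such line has less mass than its deficit from $1$. Thus $k-|S''|_1\le3(k-|S'|_1)$. Moreover,
$$\Gamma:=\sum_{a,b,a',b'}S''_{ab}S''_{a'b'}(Q_{aa'}-Q^*_{bb'})^2\le16\Psi(S').$$

**Step 3: a single matching.** The matrix $S''$ is nonnegative with row and column sums at most $1$. So it is the mean of a random partial permutation matrix. Draw three independent such partial permutations $\pi_1,\pi_2,\pi_3$.

Let $I$ be the set of $a$ for which $\pi_1a$, $\pi_3a$ and $\pi_2^{-1}\pi_1a$ are all defined. Given $S''$, the mean of $k-|I|$ is at most $3(k-|S''|_1)$.

For $a,a'\in I$, put $c=\pi_2^{-1}\pi_1a'$. Then
$$Q_{aa'}-Q^*_{\pi_1a,\pi_1a'}=(Q_{aa'}-Q^*_{\pi_3a,\pi_1a'})-(Q_{ac}-Q^*_{\pi_3a,\pi_2c})+(Q_{ac}-Q^*_{\pi_1a,\pi_2c}).$$
Each bracket uses two independent matchings, so its sum of squares has conditional mean at most $\Gamma$. The sum of squares of the left side therefore has conditional mean at most $9\Gamma$.

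By Markov's inequality, in some outcome both this sum and $k-|I|$ are at most three times their means. By (14) and (15), in that outcome the sum is $O(k^3D/n^2)$. Also $k-|I|\le27kt/n+1/4$ when $C_4$ is large. ∎

### 6.3 Repairing the wrong rows

Set $Q_0=0$, $j_0=k$ and $j_l=\lfloor\gamma j_{l-1}\rfloor$. For $l=1,\dots,L$, choose $Q_l$ by the exponential mechanism with budget $\varepsilon/(2L)$, as follows.

- The candidates are the matrices in $\mathcal Q$ obtained from $Q_{l-1}$ by rewriting at most $j_{l-1}$ rows and the corresponding columns.
- The cost of a candidate $Q$ is $\min\{t_A(Q'):Q'\in\mathcal Q,\ \operatorname{dist}_0(Q,Q')\le(l-1)\sigma\}$.

Stop early if $j_l=0$. Since $\gamma<1$, there are at most $k$ rounds. The costs inherit the sensitivity of the score, so the procedure is $\varepsilon/2$-node-private. By enumeration it runs in time $n^{O(k^4)}$.

We claim that, with probability $1-O(1/n)$, every round satisfies
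$$\operatorname{dist}_{j_l}(Q_l,Q^*)\le l\sigma.\tag{16}$$
This is trivial for $l=0$. Suppose it holds for $l-1$. Extend the witnessing injection to a permutation, and copy the unmatched rows and columns from $Q^*$. This gives a candidate within $(l-1)\sigma$ of $Q^*$ in $\operatorname{dist}_0$. By (11), its cost is at most $|H|$.

The logarithm of the number of candidates is $O(j_{l-1}k\log n)$. So with probability at least $1-n^{-2}$, the output $Q_l$ is within $(l-1)\sigma$, in $\operatorname{dist}_0$, of some $Q'$ with
$$t_A(Q')\le|H|+2+O(Lj_{l-1}k\log n/\varepsilon).$$
Since $n\ge d\ge C_1k$, Lemma 4 gives $27k(2|H|+2)/n\le1/4$. When the constant in $\gamma$ is large, Lemma 12 therefore ignores at most
$$\lfloor\tfrac12+\tfrac12\gamma j_{l-1}\rfloor\le\lfloor\gamma j_{l-1}\rfloor=j_l$$
rows of $Q'$. The triangle inequality proves (16).

Let $\hat Q$ be the last matrix chosen. At most $\lfloor k\gamma^L\rfloor$ of its rows are ignored in (16), and all entries lie in $[0,D/n]$. Hence
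$$\delta_2^2(\hat Q,\tfrac dnB)\lesssim L^2\frac{kD}{n^2}+\frac{D^2}{n^2}\cdot\frac{\lfloor k\gamma^L\rfloor}k.$$
Now (5) and $D\le11Rd$ give the bound in the theorem. If $d$ is public, use it in place of $\hat d$.

For the final assertion, divide $\hat Q$ by the mean of its entries instead, and output zero if that mean is zero. Put $x=\delta_2(\frac nd\hat Q,B)$. The mean of $\frac nd\hat Q$ is within $x$ of $1$. If $x\le1/2$, the normalized matrix is therefore within $2x(1+\sqrt R)$ of $B$. If $x>1/2$, the final projections give squared error at most $4R\le16Rx^2$. In both cases the squared error is $O(Rx^2)$. ∎
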